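\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PSL}{PSL}

\title[Invariant $C^*$-subalgebras and ideals]{On invariant $C^*$-subalgebras and the ideal structure of group $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
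\subjclass[2020]{Primary 46L05; Secondary 22D25, 43A07}
\keywords{invariant $C^*$-subalgebras, $C^*$-simplicity, amenable groups, confined subgroups}

\begin{document}

\begin{abstract}
A countable group $\G$ has the $C^*$-ISR property if all conjugation invariant unital $C^*$-subalgebras of $C_r^*(\G)$ come from normal subgroups. For infinite $\G$, this forces $C^*_r(\G)$ to have no nontrivial ideal except possibly the augmentation ideal. We prove the converse for all amenable groups that are not locally finite. We also give infinite amenable groups with the property, such as $\PSL_2(\overline{\mathbb F}_p)$. A $C^*$-simple group is shown to have the property whenever its confined subgroups are $C^*$-simple modulo their amenable radicals, and so is every group of homeomorphisms with non-amenable rigid stabilizers. For arbitrary $C^*$-simple groups, we obtain rigidity of the invariant subalgebras that are simple or are generated by elements of the group ring.
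\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Let $\G$ be a countable discrete group. It acts by conjugation on $L(\G)$ and on $C_r^*(\G)$, and a normal subgroup generates an invariant subalgebra in each. After the work of Chifan--Das \cite{CD} and Kalantar--Panagopoulos \cite{KP}, Amrutam--Jiang \cite{AJ23} studied the groups for which $L(\G)$ has no other invariant von Neumann subalgebras. They showed that torsion-free non-amenable hyperbolic groups are of this kind. Their idea is to multiply an element of the subalgebra by a conjugate, chosen so that the two supports have unique products, and to compute the Fourier coefficients of the result in two ways.

We apply this idea to norm closed subalgebras, which \cite{AJ23} does not treat. The relevant notion was introduced in \cite{AJ25}.

\begin{definition}
The group $\G$ has the \emph{$C^*$-invariant subalgebra rigidity ($C^*$-ISR) property} if each $\G$-invariant unital $C^*$-subalgebra of $C_r^*(\G)$ equals $C_r^*(\La)$ for a normal subgroup $\La\lhd\G$.
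\end{definition}

An ideal $J$ gives the invariant subalgebra $\C1+J$, so the property restricts the ideal structure. By \cite[Theorems 1.4 and 1.5]{AJ25}, an infinite group with the $C^*$-ISR property is either $C^*$-simple, or is amenable and has the augmentation ideal as the only nontrivial ideal of $C_r^*(\G)$. This leaves open whether these conditions are sufficient. To our knowledge, it was not known whether the amenable alternative occurs at all. Our first two results address it.

Recall that $S\le\G$ is \emph{confined} if some finite subset of $\G\setminus\{e\}$ meets every conjugate of $S$.

\begin{theorem}\label{thm:amenable}
Let $\G$ be an infinite amenable group. Assume that $\G$ is not locally finite, or that it has no proper confined subgroup. Then $\G$ has the $C^*$-ISR property if and only if the augmentation ideal is the only nontrivial ideal of $C_r^*(\G)$.
\end{theorem}

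\begin{cor}\label{cor:psl}
Let $n\ge2$ and let $k$ be an infinite algebraic extension of a finite field. Then the amenable group $\PSL_n(k)$ has the $C^*$-ISR property.
\end{cor}

We turn to the $C^*$-simple alternative. Call a group $S$ \emph{tame} if its quotient by the amenable radical $\Rad(S)$ is $C^*$-simple. The trivial group counts as $C^*$-simple, so amenable groups are tame. The first groups that are not tame were found by Le Boudec \cite{LB}.

\begin{theorem}\label{thm:tame}
A $C^*$-simple group all of whose confined subgroups are tame has the $C^*$-ISR property.
\end{theorem}

\begin{cor}\label{cor:class}
Let $\mathcal C$ be the smallest class of countable groups that contains the amenable groups, the linear groups and the groups with countably many amenable subgroups, and that is closed under subgroups, extensions and increasing unions. A non-amenable group in $\mathcal C$ has the $C^*$-ISR property if and only if its amenable radical is trivial.
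\end{cor}

Another main source of $C^*$-simple groups is the criterion of Le Boudec--Matte Bon \cite[Corollary 1.3]{LBMB}. Its hypothesis also gives $C^*$-ISR, without any tameness assumption.

\begin{theorem}\label{thm:micro}
Let $\G$ be a countable group of homeomorphisms of a Hausdorff space $X$. Assume that for each nonempty open $U\subseteq X$, the subgroup $\G_U$ of elements fixing $X\setminus U$ pointwise is non-amenable. Then $\G$ has the $C^*$-ISR property.
\end{theorem}

This covers all non-amenable branch groups. Since Thompson's group $F$ is not simple, it also shows that $F$ has the $C^*$-ISR property if and only if it is non-amenable. Our last result holds for every $C^*$-simple group.

\begin{theorem}\label{thm:all}
Let $\G$ be $C^*$-simple and let $\A\subseteq C_r^*(\G)$ be a $\G$-invariant unital $C^*$-subalgebra. Then $\A=C_r^*(\La)$ for some $\La\lhd\G$ in each of the following cases:
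\begin{enumerate}
\item $\A$ is simple;
\item $\A$ is generated by elements each of whose Fourier supports generates a finitely generated subgroup, for instance by elements of $\C\G$.
\end{enumerate}
\end{theorem}

Let us relate these statements to earlier work. Kalantar--Panagopoulos \cite{KP} treated higher rank lattices under the assumption that the subalgebra is the range of an equivariant conditional expectation. The $C^*$-ISR property was proved for torsion-free acylindrically hyperbolic groups and their finite products in \cite{AJ25}, and for $\PSL_n(\mathbb Z)$, $n\geq3$, in \cite{Amr}. Amrutam--Klisse--Pagliero \cite{AKP} proved it for finite products of inner $C^*$-selfless groups. These include the acylindrically hyperbolic groups with trivial finite radical and many Zariski dense linear groups.

Inner $C^*$-selfless groups are non-amenable and satisfy no mixed identity. Our arguments need no free subgroups. For example, Corollary \ref{cor:class} applies to free Burnside groups of rank at least two and large odd exponent, and to wreath products such as $\mathbb F_2\wr\mathbb Z$.

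We do not prove the converse in full. What remains are the $C^*$-simple groups with a confined subgroup that is not tame, and the locally finite groups with a proper confined subgroup.

\subsection{Proof strategy and techniques}
Let $\A$ be invariant and let $\La$ be the group generated by its Fourier support. We study the action of $\La$ on the irreducible representations of $\A$.

Suppose first that this action is trivial. A theorem of Kishimoto then shows that $\La$ acts by inner automorphisms, and it remains to see that the relative commutant of $\A$ is trivial. Here we use the idea of \cite{AJ23}. For $x\in\A$ and $y$ in the commutant, we compare the Fourier coefficients of the two products of $x$ with a generic conjugate of $y$.

The main work is to show that the action is trivial. If an element of $\La$ moves an irreducible representation, then a certain amenable subgroup of the stabilizer meets a prescribed finite set. We multiply F{\o}lner sets from several conjugates of this amenable subgroup to produce vectors that violate Powers averaging. For amenable groups, we produce a forbidden ideal instead.

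\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the background, the Fourier comparison and a sufficient condition for rigidity (Proposition \ref{prop:criterion}). Section \ref{sec:witness} derives a constraint on stabilizers of irreducible representations and studies its group theoretic consequences. The results on $C^*$-simple groups are proved in Section \ref{sec:proofs}, and those on amenable groups in Section \ref{sec:amenable}.

\section{Preliminary technicalities}\label{sec:prelim}

The groups under study are countable and discrete, and ideals are closed and two-sided. We write $g^x=x^{-1}gx$, and likewise for subsets. Centralizers are denoted by $C(\cdot)$.

\subsection*{Group operator algebras}
Let $\lambda$ be the left regular representation, $\tau$ the canonical trace and $\alpha_g=\Ad\lambda(g)$. For $x\in L(\G)$ put $\hat x(g)=\tau(x\lambda(g)^*)$ and $\supp x=\{g:\hat x(g)\ne0\}$. The support of a subalgebra is the union of the supports of its elements.

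From now on, $\A$ is a $\G$-invariant unital $C^*$-subalgebra of $C_r^*(\G)$, and
\[\La_\A=\langle\supp\A\rangle\lhd\G .\]
If $a\in C_r^*(\G)$ is supported in a subgroup $H$, then $a\in C_r^*(H)$. Indeed, $a$ has the same Fourier coefficients as its image under the canonical expectation onto $C_r^*(H)$. In particular $\A\subseteq C_r^*(\La_\A)$.

\subsection*{Averaging}
For a finite set $F\subseteq\G\setminus\{e\}$ and a finitely supported probability measure $\mu$ on $\G$, put
\[Q(\mu,F)=\sum_x\mu(x)\sum_{f\in F}\lambda(f^x).\]
A subgroup $L$ \emph{averages} $F$ if $\|Q(\mu,F)\|$ can be made arbitrarily small with $\mu$ supported in $L$. We use the following known facts.
\begin{enumerate}
\item[(F1)] The group $\G$ is $C^*$-simple if and only if it averages every finite subset of $\G\setminus\{e\}$. In that case $\tau(a)1$ lies in the closed convex hull of $\{\alpha_g(a):g\in\G\}$ for all $a\in C_r^*(\G)$ \cite{Haa,Ken}.
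\item[(F2)] For $N\lhd\G$, the group $\G$ is $C^*$-simple if and only if $N$ and $C(N)$ are \cite[Theorem 1.4]{BKKO}. A $C^*$-simple group has trivial amenable radical.
\item[(F3)] The action of a group $S$ on its Furstenberg boundary $\partial_FS$ is strongly proximal and has amenable stabilizers. If $S$ is tame, all stabilizers equal $\Rad(S)$, because $\partial_FS=\partial_F(S/\Rad(S))$ and a $C^*$-simple group acts freely on its Furstenberg boundary \cite{KK,BKKO}.
\item[(F4)] Let $x\in\C\G$ have nonnegative coefficients. Then $\|\lambda(x)\|\ge\sum_{h\in H}x(h)$ for every amenable $H\le\G$. The norm in the regular representation does not decrease when $x$ is pushed forward by a homomorphism, and it is unchanged if the kernel is amenable. These are classical results of Kesten, Hulanicki and Herz.
\end{enumerate}

For a probability measure $m$ on $\G$ and $h\in\G$, define the \emph{overlap}
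\[o_m(h)=\sum_x\min\{m(x),m(hx)\}=1-\tfrac12\|m-m(h\,\cdot)\|_1 .\]
It is concave in $m$, and $\langle\lambda(h)\sqrt m,\sqrt m\rangle\ge o_m(h)$. Therefore
\begin{equation}\label{eq:overlap}
\sum_{f\in F}o_m(f^\gamma)\ge\tfrac12\ \text{ for all }\gamma\in\supp\mu
\quad\Longrightarrow\quad\|Q(\mu,F)\|\ge\tfrac12 .
\end{equation}

\subsection*{Irreducible representations}
For an irreducible representation $\pi$ of $\A$ and for $g\in\G$, put
\[S_\pi=\{s\in\G:\pi\circ\alpha_s\cong\pi\},\qquad
D_g=\bigcap_{\pi:\ g\notin S_\pi}\ker\pi,\]
where the empty intersection is $\A$. Then $D_{gh}\supseteq D_g\cap D_h$, $D_{g^{-1}}=D_g$ and $\alpha_x(D_g)=D_{xgx^{-1}}$.

\begin{theorem}[Kishimoto \cite{Kis}; see also {\cite[Theorem 6.6]{OP}}]\label{thm:kis}
Let $\alpha$ be an automorphism of a separable simple $C^*$-algebra such that $\pi\circ\alpha\cong\pi$ for all irreducible representations $\pi$. Then $\alpha$ is implemented by a unitary multiplier.
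\end{theorem}

The next lemma is a category argument of the kind used in the theory of properly outer automorphisms \cite{OP}. The facts on pure states that it uses can be found in \cite{Dix}.

\begin{lemma}\label{lem:baire}
There is an irreducible representation $\pi$ of $\A$ such that $D_g\neq0$ for all $g\in S_\pi$.
\end{lemma}
\begin{proof}
The pure states of $\A$ form a Baire space. So it suffices to show that, when $D_g=0$, the set $R$ of pure states $\varphi$ equivalent to $\varphi\circ\alpha_g$ is meagre.

Let $v$ range over a countable dense set of unitaries of $\A$, and let $R_v$ be the closed set of pure states with $\|\varphi\circ\alpha_g-\varphi\circ\Ad v\|\le1$. By Kadison's transitivity theorem the sets $R_v$ cover $R$. Also $R_v\subseteq R$, since pure states at distance less than $2$ are equivalent.

The map from the pure states to the spectrum of $\A$ is open. If $R_v$ had an interior point, there would thus be an ideal $J\ne0$ such that $g\in S_\pi$ whenever $\pi(J)\ne0$. This means $J\subseteq D_g$, which is impossible.
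\end{proof}

\subsection*{Comparing Fourier coefficients}
Fix a free ultrafilter $\U$ on $\mathbb N$, and regard a group $\La$ as the constant sequences in its ultrapower $\La^\U$. Let $(s_n)$ be a sequence in $\La$ such that, for all $f,f'\ne e$, we have $s_nfs_n^{-1}\ne f'$ for large $n$. We call
\[\theta:\La\to\La^\U,\qquad\theta(g)=(s_ngs_n^{-1})_n,\]
a \emph{generic conjugation}. It satisfies $\theta(\La)\cap\La=\{e\}$. This takes the place of the unique product property that \cite{AJ23} obtains from free subgroups.

\begin{lemma}\label{lem:fourier}
Let $\mathcal N,\cP\subseteq L(\La)$ be commuting $\La$-invariant subalgebras and let $\theta$ be a generic conjugation. For $h\in\supp\mathcal N$ and $m\in\supp\cP$ there are $h',m'\in\La$ with $h\theta(m)=\theta(m')h'$ and
\begin{equation}\label{eq:fourier}
\hat x(h)\hat y(m)=\hat x(h')\hat y(m')\qquad(x\in\mathcal N,\ y\in\cP).
\end{equation}
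\end{lemma}
\begin{proof}
For $a,b\in L(\La)$ we have $\tau(a\alpha_{s_n}(b))\to\tau(a)\tau(b)$. This is clear for group elements and extends by $\|\cdot\|_2$-continuity. Put $g_n=hs_nms_n^{-1}$. The coefficient of $x\alpha_{s_n}(y)$ at $g_n$ is
\[\tau\big(\lambda(h)^*x\,\alpha_{s_n}(y\lambda(m)^*)\big)\longrightarrow\hat x(h)\hat y(m).\]

Choose $x,y$ for which this limit is nonzero, and let $x_0,y_0$ be finite partial sums of their Fourier series. Each coefficient of $x\alpha_{s_n}(y)=\alpha_{s_n}(y)x$ differs from that of $\alpha_{s_n}(y_0)x_0$ by at most
\[\|y-y_0\|_2\|x\|_2+\|y\|_2\|x-x_0\|_2.\]
For good enough $x_0,y_0$, it follows that $g_n\in s_n(\supp y_0)s_n^{-1}\supp x_0$ for all large $n$. Hence there are $h',m'$ with $g_n=s_nm's_n^{-1}h'$ for $\U$-almost all $n$.

For these $n$ and arbitrary $x\in\mathcal N$, $y\in\cP$, the coefficient of $\alpha_{s_n}(y)x$ at $g_n$ is $\tau\big(x\lambda(h')^*\alpha_{s_n}(\lambda(m')^*y)\big)$. It tends to $\hat x(h')\hat y(m')$, which gives \eqref{eq:fourier}.
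\end{proof}

To pass from generic conjugates to all conjugates, we use Neumann's separation lemma \cite{Neu}. It says that if a group acts on a set, $E_1$ and $E_2$ are finite subsets, and all points of $E_1$ have infinite orbits, then some translate of $E_1$ misses $E_2$. An \emph{FC-group} is a group with finite conjugacy classes. A permutation is \emph{finitary} if it moves finitely many points.

\begin{lemma}\label{lem:commute}
Assume that no nontrivial normal subgroup of $\La$ is an FC-group or is isomorphic to a group of finitary permutations. If $h,m\in\La$ and $h$ commutes with $\theta(m)$ for every generic conjugation $\theta$, then $hm=mh$.
\end{lemma}
\begin{proof}
Write $s\cdot f=sfs^{-1}$, and let $D$ be the set of $s$ such that $h$ does not commute with $s\cdot m$. Note that $C(h)DC(m)=D$. There is a finite $F\subseteq\La\setminus\{e\}$ with $s\cdot F\cap F\ne\emptyset$ for all $s\in D$, since otherwise a sequence in $D$ would define a generic conjugation. Let $E$ be the union of the finite $C(m)$-orbits that meet $F$, and let $E'$ be the union of the finite $C(h)$-orbits that meet $F$. We claim that
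\begin{equation}\label{eq:EE}
s\cdot E\cap E'=\emptyset\quad\Longrightarrow\quad s\notin D .
\end{equation}
Indeed, for such $s$, separation applied to $F\setminus E$ gives $c\in C(m)$ with $sc\cdot F\cap E'=\emptyset$. Separation applied to $F\setminus E'$ then gives $c'\in C(h)$ with $sc\cdot F\cap c'\cdot F=\emptyset$. So $c'^{-1}sc\notin D$, and $s\notin D$.

Suppose that $D\neq\emptyset$, and let $L$ be the normal closure of $h$. The elements of $C(L)$ with finite $C(L)$-orbit form a normal FC-subgroup of $\La$, which is trivial. As $C(L)\le C(h)$, we get $E'\cap C(L)=\emptyset$. We may therefore delete from $E$ its elements in $C(L)$ without affecting \eqref{eq:EE}. The set $E$ remains $C(m)$-invariant, and it is nonempty because $D$ is.

Choose $f\in E$ whose centralizer is maximal, up to commensurability, among the centralizers of elements of $E$. Let $E_0$ be the set of $f'\in E$ with $C(f')$ commensurable to $C(f)$, and put $C_0=\bigcap_{f'\in E_0}C(f')$. Then $C_0$ has finite index in each of these centralizers. By maximality, all points of $E\setminus E_0$ have infinite $C_0$-orbits. Let $\Omega=\{s\cdot E_0:s\in\La\}$. Only finitely many members of $\Omega$ meet $E'$, because the corresponding elements $s$ lie in finitely many left cosets of $C_0$.

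Let $s\cdot E_0$ miss $E'$. Choose $c\in C_0$ such that $sc\cdot(E\setminus E_0)$ misses $E'\cup hs\cdot E_0$. By \eqref{eq:EE}, $h$ commutes with $sc\cdot m$, so it preserves $sc\cdot E$. The choice of $c$ now forces $hs\cdot E_0=s\cdot E_0$. Thus $h$, and hence $L$, acts on $\Omega$ by finitary permutations.

Let $L_0\lhd\La$ be the kernel of this action of $L$, and let $M$ be the normal closure of $f$. Every conjugate of $f$ has a finite $L_0$-orbit. So $M\cap L_0$ is an FC-group, and it is trivial. Then $M\cap L$ is a group of finitary permutations, and it is trivial too. Hence $f\in C(L)$, a contradiction.
\end{proof}

We can now give the sufficient condition. The factorization of the group unitaries in its proof follows the treatment of invariant subfactors in \cite{CD,CDS}. The use of Powers averaging on ideals is as in \cite{AK}.

\begin{prop}\label{prop:criterion}
Let $\G$ be $C^*$-simple. If $\La_\A\le S_\pi$ for every irreducible representation $\pi$ of $\A$, then $\A=C_r^*(\La_\A)$.
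\end{prop}
\begin{proof}
Put $\La=\La_\A$, which is $C^*$-simple by (F2). Every ideal of $\A$ is an intersection of primitive ideals, so it is $\La$-invariant. By (F1) for $\La$, a nonzero ideal contains $1$. Thus $\A$ is simple. By Theorem \ref{thm:kis}, for $g\in\La$ we have $\lambda(g)=v_gw_g$ with unitaries
\[v_g\in\A,\qquad w_g\in\cP:=\A'\cap C_r^*(\La).\]
It suffices to show that $\cP=\C1$.

The algebras $\A$ and $\cP$ generate the factor $L(\La)$, so $\A''$ is a factor. The trace preserving expectation onto $\A''$ maps $\cP$ into its centre. Hence $\tau(xy)=\tau(x)\tau(y)$ for $x\in\A$ and $y\in\cP$, and
\[\hat x(g)=\tau(xv_g^*)\,\overline{\tau(w_g)},\qquad
\hat y(g)=\overline{\tau(v_g)}\,\tau(yw_g^*).\]

Let $h\in\supp\A$ and $m\in\supp\cP$. Let $\theta$ be a generic conjugation of $\La$, and take $h',m'$ from Lemma \ref{lem:fourier}. By \eqref{eq:fourier}, the functionals $x\mapsto\hat x(h)$ and $x\mapsto\hat x(h')$ on $\A$ are nonzero and proportional. So $v_{h'}\in\C v_h$, and $h^{-1}h'$ belongs to the normal subgroup $N=\{g\in\La:\lambda(g)\in\cP\}$.

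The Fourier coefficients of an element of $\A$ are square summable and constant on $N$-conjugacy orbits. Hence $h$, $h'$ and $h^{-1}h'$ have finite $N$-orbits. The elements of $N$ with finite $N$-orbit form an amenable normal subgroup of $\La$, so $h'=h$. Exchanging the roles of $\A$ and $\cP$ gives $m'=m$. Thus $h$ commutes with $\theta(m)$.

FC-groups and groups of finitary permutations are amenable, so Lemma \ref{lem:commute} applies and gives $hm=mh$. As $\supp\A$ generates $\La$, the element $m$ is central. So $m=e$, and $\cP=\C1$.
\end{proof}

\section{A necessary condition on stabilizers of representations}\label{sec:witness}

\begin{definition}
A \emph{witnessed pair} in a group $\La$ is a pair $(S,T)$ with $T\le S\le\La$ and $T$ amenable, such that for every finitely generated $K\le\La$ there is a finite set $F(K)\subseteq\La\setminus\{e\}$ satisfying
\begin{equation}\label{eq:witness}
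K^x\not\le S\quad\Longrightarrow\quad F(K)^x\cap T\ne\emptyset
\end{equation}
for all $x\in\La$.
\end{definition}

A conjugate of a witnessed pair is witnessed, with the same sets $F(K)$.

\begin{prop}\label{prop:witness}
Let $\G$ be any group, let $\pi$ be an irreducible representation of $\A$, and put $S=S_\pi$ and $\La=\La_\A$.
\begin{enumerate}
\item Every state $\omega$ of $C_r^*(\G)$ that extends a vector state of $\pi$ satisfies
\begin{equation}\label{eq:null}
\omega(a\lambda(g))=0\qquad(a\in\A,\ g\in\G\setminus S).
\end{equation}
\item There is an amenable $T\le S$ such that $(S\cap\La,T\cap\La)$ is a witnessed pair in $\La$. If $S$ is tame, one can take $T=\Rad(S)$. If $K=\langle\supp a\rangle$ is finitely generated for some $a\in\A$, one can take $F(K)\subseteq K$.
\item If $\A\ne\C1$, then $S$ is confined in $\G$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\xi$ be the cyclic vector in the GNS representation of $\omega$. The subspace $\mathcal H=\overline{\A\xi}$ carries $\pi$, and $\lambda(g)\mathcal H$ carries $\pi\circ\alpha_g^{-1}$. For $g\notin S$ these irreducible representations are inequivalent. So the two subspaces are orthogonal, which is \eqref{eq:null}.

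(2) The states satisfying \eqref{eq:null} form a closed set that is invariant under conjugation by $S$, and they vanish on $\lambda(\G\setminus S)$. We apply the boundary argument of \cite{BKKO,Haa} to one of them. Restrict it to $C_r^*(S)$ and extend the restriction to a state of $C(\partial_FS)\rtimes_rS$. By strong proximality, some limit of $S$-conjugates of this extension restricts to a point mass $\delta_y$ on $C(\partial_FS)$. Then $C(\partial_FS)$ lies in the multiplicative domain of the limit, so the limit vanishes on $\lambda(s)$ whenever $sy\ne y$.

Let $T$ be the stabilizer of $y$. We have found a state $\omega$ of $C_r^*(\G)$ that satisfies \eqref{eq:null} and vanishes on $\lambda(\G\setminus T)$. By (F3), $T$ is amenable, and it equals $\Rad(S)$ if $S$ is tame.

Let $a\in\A$ and $g\in\supp a$. A scalar multiple $a_1$ of $a^*$ satisfies $\tau(a_1\lambda(g))=1$. Choose $b$ in the group ring of $\langle\supp a\rangle$ with $\|a_1-b\|<1/2$, and put
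\[F_g=\supp(b\lambda(g))\setminus\{e\}\subseteq\langle\supp a\rangle .\]
Suppose that $x\in\G$ and $F_g^x\cap T=\emptyset$. Then $\psi=\omega\circ\alpha_x^{-1}$ agrees with $\tau$ at $b\lambda(g)$, so $|\psi(a_1\lambda(g))-1|<1$. Thus $\omega(\alpha_x^{-1}(a_1)\lambda(g^x))\ne0$, and \eqref{eq:null} gives $g^x\in S$.

A finitely generated $K\le\La$ lies in the group generated by finitely many $g\in\supp\A$. Let $F(K)$ be the union of the corresponding sets $F_g$. Then \eqref{eq:witness} holds. If $K=\langle\supp a\rangle$, we take these $g$ in $\supp a$ and get $F(K)\subseteq K$.

(3) Take $e\ne g\in\supp\A$. By the above, $S$ meets $(\{g\}\cup F_g)^x$ for all $x\in\G$.
\end{proof}

We now show, in two situations, that \eqref{eq:witness} is incompatible with Powers averaging. The first is simpler, because the set $F$ lies inside $K$. Its proof is an iterated form of Herz's majorization principle.

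\begin{prop}\label{prop:inside}
Let $\La$ be $C^*$-simple, let $T\le S\le\La$ with $T$ amenable, and let $K\le\La$. Suppose that a finite set $F\subseteq K\setminus\{e\}$ satisfies $F^x\cap T\ne\emptyset$ for all $x\in\La$ with $K^x\not\le S$. Then $K\le S$.
\end{prop}
\begin{proof}
Suppose that $K\not\le S$, and let $\gamma_1,\dots,\gamma_n\in\La$. Starting from $m_0=\delta_e$, we construct finitely supported probability measures $m_i$ with
\begin{equation}\label{eq:step}
\sum_{f\in F}o_{m_i}(f^{\gamma_j})\ge\tfrac12\qquad(1\le j\le i).
\end{equation}
For $i=n$ this contradicts (F1), by \eqref{eq:overlap}.

Put $S_i=S^{\gamma_i}$ and $T_i=T^{\gamma_i}$. A choice of right coset representatives gives a map $\La\to S_i$ that commutes with left translation by $S_i$. Let $\bar m$ be the image of $m_{i-1}$ under it. Choose a finite nonempty $\Phi\subseteq T_i$ such that $|h\Phi\cap\Phi|\ge|\Phi|/2$ for all $h\in T_i\cap F^{\gamma_js}$, where $j\le i$ and $s\in\supp\bar m$. Let $\nu_s$ be the uniform measure on $s\Phi$, and put $m_i=\sum_s\bar m(s)\nu_s$.

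Let $j\le i$. Suppose first that $K^{\gamma_j}\le S_i$. Then $j<i$ and $F^{\gamma_j}\subseteq S_i$. The passage from $m_{i-1}$ to $m_i$ is given by a linear $\ell^1$-contraction that commutes with left translation by $S_i$. So it does not decrease overlaps at elements of $S_i$, and \eqref{eq:step} is inherited.

Suppose now that $K^{\gamma_j}\not\le S_i$. Then $K^{\gamma_js}\not\le S_i$ for all $s\in\supp\bar m$, so some $f\in F$ has $f^{\gamma_js}\in T_i$. For this $f$ we have $o_{\nu_s}(f^{\gamma_j})\ge1/2$. Concavity gives \eqref{eq:step}.
\end{proof}

In general $F(K)$ is not contained in $K$, and a step of this construction can destroy the overlaps gained before. When $T$ is normal in $S$, we avoid the loss by choosing the conjugates of $S$ adaptively.

\begin{prop}\label{prop:normal}
Let $(S,T)$ be a witnessed pair in a $C^*$-simple group $\La$. If $T\lhd S$, then $S=\La$.
\end{prop}
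\begin{proof}
Suppose that $g\in\La\setminus S$. Put $F=F(\langle g\rangle)$, so that $F\cap T\ne\emptyset$. Choose $\mu$ with $\|Q(\mu,F)\|<1$. Let $K$ be generated by $F\cup\supp\mu$, and put $E=F(K)$.

Call $(x,y)\in\La^2$ \emph{separating} if no amenable subgroup of $\La$ meets all the sets
\[(F^x)^{k^y},\qquad k\in K.\]
Every pair $(x,x)$ is separating, by (F4) and the choice of $\mu$.

\smallskip
\noindent\textit{Claim 1: Let $(S',T')$ be a conjugate of $(S,T)$ with $K^x,K^y\le S'$, and let $t,t'\in T'$. If $(x,y)$ is separating, then so is $(xt,yt')$.}

For $k\in K$, the sets $(F^{xt})^{k^{yt'}}$ and $(F^x)^{k^y}$ lie in $S'$ and have the same image in $S'/T'$. If an amenable group $H$ meets all sets of the first kind, then the amenable group $(H\cap S')T'$ meets all sets of the second kind.

\smallskip
\noindent\textit{Claim 2: If $(x,y)$ is separating, then $K^y\not\le S^x$.}

The group $T^x$ meets $F^x$. If $K^y\le S^x$, then $K^y$ normalizes $T^x$, so $T^x$ meets every $(F^x)^{k^y}$.

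\smallskip
Now let $\gamma_1,\dots,\gamma_n\in\La$ be arbitrary.

\smallskip
\noindent\textit{Claim 3: There are conjugates $(S_1,T_1),\dots,(S_n,T_n)$ of $(S,T)$ with the following property. For every $j\le n$ and every $(t_1,\dots,t_n)\in\prod_iT_i$, there is $i\le j$ with $K^{\gamma_jt_1\cdots t_{i-1}}\not\le S_i$.}

Suppose that the first $j-1$ pairs have been chosen. Say that a tuple $(t_1,\dots,t_{j-1})\in T_1\times\dots\times T_{j-1}$ \emph{survives} if $K^{\gamma_jt_1\cdots t_{i-1}}\le S_i$ for all $i<j$. If no tuple survives, choose $(S_j,T_j)$ arbitrarily.

Otherwise fix a surviving tuple, put $x=\gamma_jt_1\cdots t_{j-1}$, and let $(S_j,T_j)=(S^x,T^x)$. Let $(t'_1,\dots,t'_{j-1})$ be any surviving tuple, and put $y=\gamma_jt'_1\cdots t'_{j-1}$. Starting from $(\gamma_j,\gamma_j)$ and applying Claim 1 for $i=1,\dots,j-1$, we see that $(x,y)$ is separating. Claim 2 gives $K^y\not\le S_j$. This proves Claim 3.

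\smallskip
Choose finite nonempty sets $\Phi_i\subseteq T_i$, in the order $i=1,\dots,n$, such that $|h\Phi_i\cap\Phi_i|\ge|\Phi_i|/2$ whenever
\[h\in T_i\cap E^{\gamma_jt_1\cdots t_{i-1}},\qquad j\le n,\quad t_1\in\Phi_1,\dots,t_{i-1}\in\Phi_{i-1}.\]
Let $\Omega=\Phi_1\times\dots\times\Phi_n$ and $p(t)=t_1\cdots t_n$. Let $m$ be the image under $p$ of the uniform measure on $\Omega$.

Fix $j$ and an ordering of $E$. For $t\in\Omega$, let $i=i(t)$ be the least index such that $T_i$ meets $E^{\gamma_jt_1\cdots t_{i-1}}$. It exists by Claim 3 and \eqref{eq:witness}. Let $f(t)$ be the first element of $E$ such that
\[h(t):=f(t)^{\gamma_jt_1\cdots t_{i-1}}\in T_i .\]
The values $i(t)$, $f(t)$ and $h(t)$ do not change when $t_i,\dots,t_n$ are changed. For $f\in E$ put
\[\Omega_f=\{t\in\Omega: f(t)=f\text{ and }h(t)t_{i(t)}\in\Phi_{i(t)}\}.\]
By the choice of the sets $\Phi_i$, we have $\sum_{f\in E}|\Omega_f|\ge|\Omega|/2$.

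Replacing the coordinate $t_{i(t)}$ by $h(t)t_{i(t)}$ defines a map $\sigma:\Omega_f\to\Omega$. It is injective, since it preserves $i(t)$ and $h(t)$, and it satisfies $p(\sigma(t))=f^{\gamma_j}p(t)$. Hence, for all $x\in\La$,
\[\min\{m(x),m(f^{\gamma_j}x)\}\ge\frac{|\Omega_f\cap p^{-1}(x)|}{|\Omega|}.\]
Summing over $x$ and $f$ gives $\sum_{f\in E}o_m(f^{\gamma_j})\ge1/2$ for every $j$. By \eqref{eq:overlap}, $\La$ does not average $E$. This contradicts (F1).
\end{proof}

\section{Proof of main results for \texorpdfstring{$C^*$}{C*}-simple groups}\label{sec:proofs}

In the proofs of the three theorems we may assume $\A\ne\C1$. We write $\La=\La_\A$, and recall that $\La$ is $C^*$-simple by (F2).

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Let $\pi$ be an irreducible representation of $\A$. By Proposition \ref{prop:witness}, the group $S_\pi$ is confined, hence tame, and $(S_\pi\cap\La,\Rad(S_\pi)\cap\La)$ is a witnessed pair in $\La$. Proposition \ref{prop:normal} gives $\La\le S_\pi$. Now apply Proposition \ref{prop:criterion}.
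\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
The condition is necessary by \cite[Theorem 1.4]{AJ25}. For sufficiency, by Theorem \ref{thm:tame} it is enough to show that all subgroups of a group in $\mathcal C$ are tame. This property passes to subgroups and holds for amenable groups. We check the remaining cases.

\textit{Increasing unions.} Let $S=\bigcup_iS_i$ with all $S_i$ tame, and let $F\subseteq S\setminus\Rad(S)$ be finite. The normal closure in $S$ of each $f\in F$ is non-amenable, so $F\subseteq S_i\setminus\Rad(S_i)$ for large $i$. By (F1) and (F4), $S_i$ averages $F$. By (F4) again, $S/\Rad(S)$ averages the image of $F$. So $S$ is tame.

\textit{Extensions.} Let $N\lhd S$ be tame, and suppose that all subgroups of $S/N$ are tame. After dividing by $\Rad(N)$, we may assume that $N$ is $C^*$-simple. Then $C(N)$ embeds in $S/N$, so it is tame. The group $R=\Rad(S)$ meets $N$ trivially, so $R\le C(N)$ and $R=\Rad(C(N))$. The image of $N$ in $S/R$ is isomorphic to $N$ and has centralizer $C(N)/R$. By (F2), $S/R$ is $C^*$-simple.

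\textit{The two basic families.} A group with trivial amenable radical is $C^*$-simple if it is linear or has countably many amenable subgroups \cite[Theorems 1.6 and 1.7]{BKKO}. The second condition passes to subgroups and from $S$ to $S/\Rad(S)$, so it implies tameness of all subgroups.

If $S$ is linear, we may assume by the case of unions that it is finitely generated. By the Tits alternative over a finitely generated field, $\Rad(S)$ is virtually solvable. Its Zariski closure in $S$ is normal and virtually solvable, so it equals $\Rad(S)$. Hence $S/\Rad(S)$ is linear, and $S$ is tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:micro}]
The group $\G$ is $C^*$-simple by \cite[Corollary 1.3]{LBMB}. By Propositions \ref{prop:witness} and \ref{prop:criterion}, it suffices to show that $S=\La$ for every witnessed pair $(S,T)$ in $\La$.

Let $X_0$ be the open set of points moved by $\La$, and put $\La_U=\La\cap\G_U$. If $U\subseteq X_0$ is open and nonempty, choose $h\in\La$ and a nonempty open $U'\subseteq U$ with $hU'\cap U'=\emptyset$. For $a,b\in\G_{U'}$, the usual double commutator identity gives $[a,b]=[[a,h],b]\in\La$. So $\La_U$ is non-amenable.

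\smallskip
\noindent\textit{Claim: Let $L\le\La$ be such that $L\cap\La_U$ is non-amenable for all nonempty open $U\subseteq X_0$. Then $L$ averages every finite $F\subseteq\La\setminus\{e\}$.}

The hypothesis on $\G$ implies that $X$ has no isolated points. So there are pairwise disjoint nonempty open sets $U_f\subseteq X_0$, for $f\in F$, with $fU_f\cap U_f=\emptyset$. By Kesten's theorem, choose a finitely supported probability measure $\mu_f$ on $L\cap\La_{U_f}$ with $\|\lambda(\mu_f)\|<\varepsilon$. Put $\Psi_f=\sum_r\mu_f(r)\alpha_r$.

For $r\in\La_{U_f}$, the element $rfr^{-1}f^{-1}$ lies in $\La_{U_f}\times\La_{fU_f}$ and has first coordinate $r$. So $\|\Psi_f(\lambda(f))\|<\varepsilon$ by (F4). The maps $\Psi_f$ are commuting contractions. Their composition therefore sends every $\lambda(f)$, $f\in F$, to an element of norm less than $\varepsilon$. This proves the claim.

\smallskip
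Suppose that $S\cap\La_V$ is amenable for some nonempty open $V\subseteq X_0$. The stabilizer $L$ of $V$ in $\La$ contains $\La_U$ whenever $U\subseteq V$ or $U\cap V=\emptyset$, so the claim applies to it. Take $e\ne g\in\La_V$, and put $F=\{g\}\cup F(\langle g\rangle)$. For each $x\in L$, the set $F^x$ meets one of the amenable groups $S\cap\La_V$ and $T$. By (F4), $\|Q(\mu,F)\|\ge1/2$ for every $\mu$ on $L$. This contradicts the claim.

So the claim applies to $S$ itself. If there were $g\in\La\setminus S$, then $T$ would meet $F(\langle g\rangle)^s$ for all $s\in S$. By (F4), $S$ would not average $F(\langle g\rangle)$. Hence $S=\La$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In both cases we verify the hypothesis of Proposition \ref{prop:criterion}.

(1) Let $N=\bigcap_\pi S_\pi\lhd\G$. Since $\A$ is simple, $D_g\ne0$ holds exactly for $g\in N$. By Lemma \ref{lem:baire}, $N=S_\pi$ for some $\pi$. The group $N$ is $C^*$-simple, so Proposition \ref{prop:witness}(2) applies with $T=\{e\}$. Then \eqref{eq:witness} forces $\La\le N$.

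(2) Let $a$ be one of the given generators, and put $K=\langle\supp a\rangle$. By Propositions \ref{prop:witness}(2) and \ref{prop:inside}, we have $K\le S_\pi$ for every $\pi$. These groups $K$ generate $\La$.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-ISR property for amenable groups}\label{sec:amenable}

If $\G$ is amenable, every unitary representation of $\G$ extends to $C_r^*(\G)$. The augmentation ideal $I$ is the kernel of the trivial representation. It is the only nontrivial ideal exactly when the following holds:
\begin{enumerate}
\item[$(*)$] every unitary representation in which $\G$ acts nontrivially is faithful on $C_r^*(\G)$.
\end{enumerate}
Under $(*)$ the group $\G$ is simple, as one sees from the representations on $\ell^2(\G/N)$ for $N\lhd\G$.

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Necessity is \cite[Theorem 1.5]{AJ25}. Assume $(*)$, and let $\A\ne\C1$. We show that $\A=C_r^*(\G)$.

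The group $\G$ is infinite and simple. So it has no proper subgroup of finite index and is not an FC-group. It is not a group of finitary permutations either. Otherwise the permutation representation would embed the simple algebra $I$ in the compact operators. Then $I\cong\mathbb K(\mathcal H)$ would carry a faithful bounded trace, and would be finite dimensional. Thus Lemma \ref{lem:commute} applies to $\G$.

\smallskip
\noindent\textit{Claim 1: The algebra $\cP=\A'\cap L(\G)$ equals $\C1$.}

Suppose not. Call $m,m_1\in\supp\cP$ \emph{equivalent} if the functionals $y\mapsto\hat y(m)$ and $y\mapsto\hat y(m_1)$ on $\cP$ are proportional. Call $m$ a \emph{peak} if $|\hat y(m_1)|\le|\hat y(m)|$ for all $y\in\cP$ and all $m_1$ equivalent to $m$. Since Fourier coefficients are square summable, each class has a finite nonempty set of peaks. The class of $e$ is $\{e\}$, because $1\in\cP$. The set of peaks is conjugation invariant and contains a nontrivial element, so it generates $\G$. The same definitions and remarks apply to $\A$.

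Let $h$ be a peak of $\A$, let $m$ be a peak of $\cP$, and let $\theta$ be a generic conjugation. Take $h',m'$ from Lemma \ref{lem:fourier}. By \eqref{eq:fourier}, they are equivalent to $h$ and $m$ respectively. The two constants of proportionality have modulus at most $1$ and product $1$, so $h'$ and $m'$ are peaks.

It follows that every peak of $\A$ permutes the finite set of cosets $\theta(m_1)\G\in\G^\U/\G$, where $m_1$ runs through the peaks equivalent to $m$. Hence $\G$ permutes this finite set, and so fixes it pointwise. Thus $\theta(m')\G=\theta(m)\G$, which gives $m'=m$. In the same way, $\theta(\G)$ acts trivially from the right on the finite set of cosets $\theta(\G)h_1$, where $h_1$ runs through the peaks equivalent to $h$. This gives $h'=h$.

By Lemma \ref{lem:commute}, the peaks of $\A$ commute with those of $\cP$. Then $\G$ is abelian, a contradiction. This proves Claim 1.

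\smallskip
In particular $\A''$ is a factor. So every nonzero ideal of $\A$ is weakly dense in $\A''$, and any two nonzero ideals have nonzero intersection.

\smallskip
\noindent\textit{Claim 2: $S_\pi=\G$ for every irreducible representation $\pi$ of $\A$.}

By Proposition \ref{prop:witness}(3), each $S_\pi$ is confined. This proves the claim if $\G$ has no proper confined subgroup. So assume that $\G$ has an infinite subgroup $K$ with a finite generating set $K_0$.

The set $\{g:D_g\ne0\}$ is a normal subgroup. By Lemma \ref{lem:baire} it contains a confined subgroup, so it equals $\G$. Hence $D=\bigcap_{k\in K_0}D_k$ is nonzero. Fix $\pi$, put $S=S_\pi$, and let $\omega$ be a state of $C_r^*(\G)$ extending a vector state of $\pi$.

We first show that there is a finite set $Y\subseteq\G$ such that each conjugate of $S$ contains $K^y$ for some $y\in Y$. Otherwise there is a sequence $(x_n)$ such that, for every $y$, we have $K^y\not\le S^{x_n}$ for large $n$. For such $n$, some $k\in K_0$ has $x_ny^{-1}kyx_n^{-1}\notin S$. Then $\omega\circ\alpha_{x_n}$ vanishes on $\alpha_y^{-1}(D)$ by the definition of $D_k$, and on $\lambda(k^y)$ by \eqref{eq:null}.

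Let $\omega'$ be a cluster point of the states $\omega\circ\alpha_{x_n}$. It vanishes on $\alpha_y^{-1}(D)$ for all $y$, so its GNS representation annihilates $D$. It also vanishes on $\lambda(k)$ for some $k\in K_0$, so $\G$ acts nontrivially in that representation. This contradicts $(*)$, and so $Y$ exists.

For $y\in Y$, let $\mu_y$ be the uniform measure on $|Y|+1$ elements of $K^y$, and put
\[b=\sum_{y\in Y}\lambda(\mu_y)^*\lambda(\mu_y).\]
Then $\tau(b)=|Y|/(|Y|+1)<1$. On $\ell^2(\G/S)$, the summand indexed by $y$ dominates the projection onto the closed span of the points fixed by $K^y$. Every point is fixed by some $K^y$, so $b\ge1$ in this representation. If $S\ne\G$, then $(*)$ gives $b\ge1$ in $C_r^*(\G)$, contrary to $\tau(b)<1$. This proves Claim 2.

\smallskip
By Claim 2, every ideal of $\A$ is $\G$-invariant. Put $\A_0=\A\cap I$, so that $\A=\C1+\A_0$ and $\A_0\neq 0$. Let $J$ be a nonzero ideal of $\A_0$. It is an ideal of $\A$, hence invariant. So the closed span of $J\lambda(\G)$ is an ideal of $C_r^*(\G)$, and it equals $I$. An approximate unit of $J$ is then an approximate unit for $I$, which gives $J=\A_0$. Thus $\A_0$ is simple.

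Irreducible representations of $\A_0$ extend to $\A$. By Claim 2 and Theorem \ref{thm:kis}, each $\alpha_g$ is therefore implemented on $\A_0$ by a unitary multiplier $v_g$. As $\A_0$ is weakly dense in $\A''$, we may regard $v_g$ as an element of $\A''$. By Claim 1, $v_g^*\lambda(g)$ is a scalar. So $\A_0$ is stable under left and right multiplication by $\lambda(\G)$. Hence $\A_0=I$ and $\A=C_r^*(\G)$.
\end{proof}

For the examples we need condition $(*)$ and the absence of proper confined subgroups. Both belong to the theory of simple locally finite groups developed by Hartley--Zalesskii \cite{HZ}. We include a short proof.

\begin{proof}[Proof of Corollary \ref{cor:psl}]
The group $\G=\PSL_n(k)$ is an increasing union of simple groups $G_i=\PSL_n(q_i)$ with $q_i\to\infty$. By Gluck's estimate \cite{Glu}, there is a constant $c$ such that
\[|\chi(g)|\le c\,q_i^{-1/2}\chi(e)\]
for every nontrivial irreducible character $\chi$ of $G_i$ and every $g\ne e$ in $G_i$. For $n=2$ this can be read from the character table.

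Let $\rho$ be a representation in which $\G$ acts nontrivially. For large $i$, it has a nontrivial irreducible $G_i$-subspace. The normalized trace of the compression to this subspace is a state of $C_r^*(\G)$ that vanishes on $\ker\rho$. By the estimate, these states converge to the faithful state $\tau$. So $\ker\rho=0$, and $(*)$ holds.

Let $S$ be a proper subgroup of $\G$. It has infinite index, so $d_i=[G_i:S\cap G_i]\to\infty$. For $e\ne f\in G_i$, the proportion of $x\in G_i$ with $f^x\in S$ is the value at $f$ of the normalized permutation character of $G_i/(S\cap G_i)$. It is at most $d_i^{-1}+c\,q_i^{-1/2}$, which tends to $0$. Hence every finite subset of $\G\setminus\{e\}$ has a conjugate that misses $S$. So $S$ is not confined, and Theorem \ref{thm:amenable} applies.
\end{proof}

We end with the question that our method leaves open. By Propositions \ref{prop:witness} and \ref{prop:criterion}, a positive answer would give the $C^*$-ISR property for all $C^*$-simple groups.

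\begin{question}
Does Proposition \ref{prop:normal} remain true when $T$ is not assumed to be normal in $S$?
\end{question}

\end{document}
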